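\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pl}{\mathcal{P}_{\lambda}}

\title[On the bitwise solution of the multistochastic problem]{On the bitwise solution of the multistochastic Monge--Kantorovich problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gladkov, Kolesnikov, and Zimin proved that, among the measures on $[0,1]^3$ with Lebesgue two-dimensional projections, the integral of $xyz$ is minimized by a measure on the graph of the bitwise addition. They also found a solution of the dual problem. We give short proofs of both results. The tent map preserves the set of feasible measures, and this forces the inequality $8M\le 1+M$ for the normalized optimal value $M$. The bitwise measure has value $1/7$, so it is optimal. No dual potential, symmetrization, or compactness is needed. The dual solution is then verified directly from its integral formula. The same computations show that the optimal measure is unique and that the dual constraint is tight exactly on the Sierpi\'nski tetrahedron.
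\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the model example of the multistochastic Monge--Kantorovich problem, which was introduced and solved by Gladkov, Kolesnikov, and Zimin \cite{GKZ1}. Our aim is to reduce its solution to a few lines.

In the classical transportation problem (see \cite{Villani}) a cost is minimized over the measures on a product of two spaces with given projections onto the factors. In the $(3,2)$-problem there are three factors, and the projection onto every pair of them is given. Let $\Pl$ be the set of probability measures on $[0,1]^3$ whose three two-dimensional projections are Lebesgue measure on $[0,1]^2$. The model example is
\begin{equation}\label{primal}
\int xyz\,dP\to\min,\qquad P\in\Pl .
\end{equation}
Its dual is the problem
\begin{equation}\label{dual}
\int_{[0,1]^2}(F_1+F_2+F_3)\to\max,\qquad F_1(x,y)+F_2(y,z)+F_3(x,z)\le xyz,
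\end{equation}
where the $F_i$ are integrable and the constraint holds on the whole cube.

The main theorem of \cite{GKZ1} (Theorem 5.2 there) says that \eqref{primal} is solved by the mapping $(x,y)\mapsto x\oplus y$, where $\oplus$ is the bitwise addition, and that $(x,y)\mapsto 1-x\oplus y$ solves the maximization problem. Theorems 6.5 and 7.9 of that paper add that \eqref{dual} is solved by $F_1=F_2=F_3=F$, where
\begin{equation}\label{F}
F(x,y)=I(x,y)-\tfrac14 I(x,x)-\tfrac14 I(y,y),\qquad I(x,y)=\int_0^x\!\!\int_0^y s\oplus t\,dt\,ds,
\end{equation}
and that the constraint is tight exactly on the Sierpi\'nski tetrahedron.

The following earlier work is relevant to our proof.

1) The original argument.

In \cite{GKZ1} an optimal measure is averaged over a group of reflections, and an exchange argument removes its mass from four of the eight half-size cubes. This is repeated at every scale, and a weak limit is taken. The dual solution is built from an integer recurrence. It requires a Lipschitz estimate, an induction with four parity cases, and a separate identification with \eqref{F}. Uniqueness of the optimal measure was established later in \cite{GKZ2}.

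2) Dual potentials given by series.

The closest work is the recent paper of Gvozdev and Kolesnikov \cite{GK}, which treats a wider class of costs. For the primal problem they follow the scheme of \cite{GKZ1}. For the dual problem \cite[Section 4.2.1]{GK} they define a potential as an infinite series along the orbits of a folding map. They derive a recursion for the defect in the dual constraint, iterate it, and check that the defect vanishes on the tetrahedron. An integral representation is obtained in a further step. Combined with weak duality, their series gives the shortest earlier proof of optimality that we know. Up to normalization, our map $\tau$ is their folding map and our identity \eqref{rec} is their recursion. We claim no novelty for either.

3) Bounds for mixed moments.

Bernard, Chen, R\"uschendorf, and Vanduffel \cite{BCRV} use the estimate $\E[UVW]\le\E|UVW|$ to obtain sharp bounds when only the one-dimensional distributions are given and are symmetric. This estimate is also the only inequality behind our proof.

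We make two simplifications. The first, in Section 3, is to fold the \emph{measure}. A folded feasible measure is feasible, so the optimal value can be bounded in terms of itself. The resulting one-line estimate \eqref{key} can be viewed as an integrated form of the recursion of \cite{GK}. It involves no potential, so nothing has to be constructed or iterated, and it replaces the whole multiscale argument of \cite{GKZ1}.

The second, in Section 4, is to compute how the function \eqref{F} changes under $x\mapsto 1-x$. This single change of variable verifies the dual solution in its final form. The construction of an auxiliary potential and its conversion into an integral both disappear. Section 5 contains an extension to more variables and other marginals. No result of the cited papers is used in the proofs.

\section{Bitwise addition. Basic properties.}

For $x=\sum_{i\ge1}2^{-i}x_i$ and $y=\sum_{i\ge1}2^{-i}y_i$ with $x_i,y_i\in\{0,1\}$, the number $x\oplus y$ has the binary digits $x_i+y_i \bmod 2$. For a dyadic rational we fix either of its expansions; the choice plays no role. The \emph{Sierpi\'nski tetrahedron} $S$ is the compact set of points $(x,y,z)\in[0,1]^3$ whose coordinates admit binary expansions with $x_i+y_i+z_i$ even for every $i$.

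We use the centered coordinates $u=1-2x$, $v=1-2y$, $w=1-2z$ and the signs $\eps_i=(-1)^{x_i}$, $\delta_i=(-1)^{y_i}$, $\eta_i=(-1)^{z_i}$. Then
$$
u=\sum_{i\ge1}2^{-i}\eps_i,\qquad v=\sum_{i\ge1}2^{-i}\delta_i,\qquad w=\sum_{i\ge1}2^{-i}\eta_i,
$$
and the condition defining $S$ reads $\eps_i\delta_i\eta_i=1$.

Let $\pi$ be the image of Lebesgue measure on $[0,1]^2$ under $(x,y)\mapsto(x,y,x\oplus y)$. Under $\pi$ all the $\eps_i,\delta_i$ are independent fair signs and $\eta_i=\eps_i\delta_i$. Any two of the sequences $\eps,\delta,\eta$ are then independent sequences of independent fair signs, so $\pi\in\Pl$. Every choice of the first $N$ digits allowed in $S$ has probability $4^{-N}>0$, so the support of $\pi$ is $S$. The graph of $\oplus$ lies in $S$ and carries $\pi$, hence its closure is $S$.

\section{Primal problem.}

\subsection{Optimality.}

\begin{theorem}\label{main}
Every $P\in\Pl$ satisfies
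$$
\frac3{28}\le\int xyz\,dP\le\frac17 .
$$
The lower bound is attained by $\pi$. The upper bound is attained by the image of Lebesgue measure on $[0,1]^2$ under $(x,y)\mapsto(x,y,1-x\oplus y)$.
\end{theorem}

\begin{proof}
In centered coordinates, the elements of $\Pl$ are the laws of triples $U,V,W$ of pairwise independent random variables, each uniform on $[-1,1]$. Let $M\le 1$ be the supremum of $\E[UVW]$ over all such triples.

The variables $U'=2|U|-1$, $V'=2|V|-1$, $W'=2|W|-1$ form another such triple. In particular, they and their pairwise products have mean zero. Hence
\begin{equation}\label{key}
\begin{split}
8\,\E[UVW]\le 8\,\E|UVW|&=\E\bigl[(1+U')(1+V')(1+W')\bigr]\\
&=1+\E[U'V'W']\le 1+M .
\end{split}
\end{equation}
Thus $8M\le1+M$, that is, $M\le 1/7$. Under $\pi$ this value is attained:
$$
\E[UVW]=\sum_{i,j,k}2^{-i-j-k}\,\E[\eps_i\eps_k]\,\E[\delta_j\delta_k]=\sum_{k\ge1}8^{-k}=\frac17 .
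$$
The reflection $z\mapsto1-z$ preserves $\Pl$ and changes the sign of $W$. So the minimum of $\E[UVW]$ is $-1/7$, and it is attained by the reflection of $\pi$. It remains to note that
$$
\int xyz\,dP=\tfrac18\,\E\bigl[(1-U)(1-V)(1-W)\bigr]=\tfrac18\bigl(1-\E[UVW]\bigr).\qedhere
$$
\end{proof}

This proves the main theorem of \cite{GKZ1} in full. The rest of the paper deals with its complements.

\subsection{Case of equality.}

In the original coordinate the folding $u\mapsto u'=2|u|-1$ is the tent map $\tau(x)=2\min(x,1-x)$. For $p=(x,y,z)$ set
$$
\tau p=(\tau(x),\tau(y),\tau(z)),\qquad q(p)=uvw=(1-2x)(1-2y)(1-2z).
$$

\begin{lemma}\label{S}
A point $p\in[0,1]^3$ belongs to $S$ if and only if $q(\tau^np)\ge0$ for all $n\ge0$.
\end{lemma}

\begin{proof}
If $u=\sum_{i\ge1}2^{-i}\eps_i$, then $|u|=\eps_1u$ and $u'=\sum_{i\ge1}2^{-i}\eps_1\eps_{i+1}$. Hence $p\in S$ implies $q(p)\ge0$ and $\tau p\in S$. This proves necessity.

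Conversely, let $u_n,v_n,w_n$ be the centered coordinates of $\tau^np$, and assume $u_nv_nw_n\ge0$ for all $n$. Choose signs $\alpha_n,\beta_n,\gamma_n$ of these three numbers with $\alpha_n\beta_n\gamma_n=1$; a zero may be given either sign. From $u_n=\alpha_n(1+u_{n+1})/2$ we get $u=\sum_{i\ge1}2^{-i}\alpha_0\cdots\alpha_{i-1}$, and likewise for $v$ and $w$. In these expansions the three $i$-th signs have product $1$, so $p\in S$.
\end{proof}

\begin{corollary}[see also \cite{GKZ2}]
Each bound in Theorem \ref{main} is attained by only one measure.
\end{corollary}

\begin{proof}
By reflection it suffices to consider a minimizer $P$. Both inequalities in \eqref{key} are then equalities. So $q\ge0$ holds $P$-almost everywhere, and $P\circ\tau^{-1}$ is again a minimizer. By induction and Lemma \ref{S}, $P(S)=1$. Since $x$ and $y$ almost surely have unique binary expansions, $z=x\oplus y$ almost surely, and $P=\pi$.
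\end{proof}

\section{Dual problem.}

Let $F$ and $I$ be given by \eqref{F}. The defect in the dual constraint is the bounded symmetric function
\begin{align*}
D(x,y,z)&=xyz-F(x,y)-F(y,z)-F(x,z)\\
&=xyz-I(x,y)-I(y,z)-I(x,z)+\tfrac12\bigl(I(x,x)+I(y,y)+I(z,z)\bigr).
\end{align*}

\begin{theorem}\label{dualth}
The function $D$ is nonnegative on $[0,1]^3$ and vanishes exactly on $S$. The triple $(F,F,F)$ solves problem \eqref{dual}.
\end{theorem}

\begin{proof}
For almost all $s,t\in[0,1]$,
$$
\tfrac s2\oplus\tfrac t2=\tfrac12(s\oplus t),\qquad (1-s)\oplus t=1-s\oplus t .
$$
The first relation gives $I(x/2,y/2)=I(x,y)/8$, hence $D(p/2)=D(p)/8$. The second gives $I(1,y)=y/2$ and
$$
I(1-x,y)=I(1,y)-\int_0^x\!\!\int_0^y(1-s\oplus t)\,dt\,ds=I(x,y)+\bigl(\tfrac12-x\bigr)y .
$$
Applying this in each argument, we get $I(1-x,1-x)=I(x,x)+\frac12-x$. Therefore
$$
D(1-x,y,z)-D(x,y,z)=(1-2x)\Bigl(yz-\frac{y+z}2+\frac14\Bigr)=\frac14\,q(x,y,z).
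$$
Since the reflection changes the sign of $q$, this means that \emph{$8D+q$ is invariant under the reflection of any coordinate}.

Such reflections take $p$ to the point $\frac12\tau p\in[0,\frac12]^3$, where $q$ equals $|q(p)|$ and $8D$ equals $D(\tau p)$. Thus
\begin{equation}\label{rec}
8D(p)+q(p)=D(\tau p)+|q(p)| .
\end{equation}
As $D$ is bounded, it follows that
$$
D(p)=\sum_{n\ge0}8^{-n-1}\bigl(|q(\tau^np)|-q(\tau^np)\bigr).
$$
All the terms are nonnegative, and by Lemma \ref{S} they all vanish exactly when $p\in S$.

Finally, integrating the constraint in \eqref{dual} against $\pi$ shows that no admissible triple has value greater than $\int xyz\,d\pi$. The triple $(F,F,F)$ is admissible and has this value, because $\pi(S)=1$.
\end{proof}

\begin{remark}
In \cite{GKZ1} the function $F$ is considered on the whole quadrant $[0,\infty)^2$. The relation $D(2p)=8D(p)$ holds for all $p\in[0,\infty)^3$. So Theorem \ref{dualth} shows that $D\ge0$ on the octant, with zero set $\bigcup_{N\ge0}2^NS$. This closed set is the closure of the graph of $\oplus$ over the quadrant.
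\end{remark}

\section{Concluding remarks}

Estimate \eqref{key} depends neither on the number of variables nor on the exact weights $2^{-i}$.

\begin{proposition}\label{gen}
Let $n\ge2$. For $1\le j\le n$ let $(a_{j,i})_{i\ge1}$ be nonnegative numbers with $a_{j,i}\ge\sum_{l>i}a_{j,l}$ for all $i$, and let $(\eps_{j,i})_{i\ge1}$ be a sequence of independent fair signs. Assume that any $n-1$ of these $n$ random sequences are independent, and set $U_j=\sum_i a_{j,i}\eps_{j,i}$. Then
$$
\E\prod_{j=1}^nU_j\le\sum_{i\ge1}\prod_{j=1}^n a_{j,i},
$$
with equality if $\prod_j\eps_{j,i}=1$ for all $i$.
\end{proposition}

\begin{proof}
We have $|U_j|=\eps_{j,1}U_j=a_{j,1}+U_j'$, where $U_j'=\sum_i a_{j,i+1}\eps_{j,1}\eps_{j,i+1}$. The new weights and signs satisfy the same assumptions. As in \eqref{key},
$$
\E\prod_jU_j\le\E\prod_j|U_j|=\prod_ja_{j,1}+\E\prod_jU_j' .
$$
After $N$ such steps the remainder is at most $\prod_j\sum_{i>N}a_{j,i}$ in absolute value, and this tends to zero. The condition $\prod_j\eps_{j,i}=1$ passes to the new signs and makes every step an equality.
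\end{proof}

For $n=3$ and three equal sequences of weights, this recovers the primal theorem of \cite[Section 4.1]{GK}. For $a_{j,i}=2^{-i}$ and $U_j=2x_j-1$ it solves the $(n,n-1)$-problem with Lebesgue projections and the product cost: the maximum of $\int x_1\cdots x_n\,dP$ equals $1/(2^n-1)$.

\end{document}
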